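\documentclass{amsproc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand\bD{{\mathbb D}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bfM{{\bf M}}
\newcommand\bfX{{\bf X}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\tcC{\widetilde{\mathcal C}}
\newcommand\ucC{\underline{\mathcal C}}
\newcommand\tucC{\widetilde{\underline{\mathcal C}}}
\newcommand\op{{\rm op}}
\newcommand\tr{{\rm tr}}
\newcommand\End{{\rm End}}
\newcommand\Ext{{\rm Ext}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Pro{{\rm Pro}}
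\newcommand\Rmod{R\text{-}{\rm mod}}
\newcommand\Rtmod{R\text{-}\widetilde{{\rm mod}}}

\begin{document}

\title{Projective covers of commutative algebraic groups up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brion's structure theorem for the isogeny
categories of commutative algebraic groups and of commutative quasi-compact
group schemes over a field: both are hereditary, the second has enough
projectives, and both are categories of modules over an explicit triangular
matrix ring. All of this is read off from the projective covers of the simple
objects. The statement needs one correction: the ring carries a topology,
and the modules must be taken to be continuous. We determine exactly when
the topology can be ignored.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the category $\ucC$ of commutative algebraic
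groups over a field $k$ modulo the finite ones, together with the category
$\tucC$ of commutative quasi-compact $k$-group schemes modulo the pro-finite
ones. The main result of Brion's paper \cite[Thm.~3.5]{Br2} has two parts.
The first says that $\ucC$ and $\tucC$ are \emph{hereditary} (their Yoneda
groups $\Ext^i$ vanish for $i \geq 2$), and that $\tucC$ has enough
projectives. The second gives compatible equivalences of $\ucC$ and $\tucC$
with categories $\Rmod$ and $\Rtmod$ of modules over an explicit ring $R$.

The proof in \cite{Br2} develops a theory of torsion pairs, categories of
extensions and universal extensions, and converts the resulting categories
of triples into module categories. In positive characteristic, it also needs
a product decomposition of $\ucC$, the invariance of $\ucC$ under purely
inseparable field extensions, and the classification of unipotent groups by
Dieudonn\'e modules together with its localization \cite[V.1, V.3.6]{DG}.
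Heredity of $\ucC$ alone was first obtained in \cite{Br1} by examining
extension groups case by case. It is also a special case of the main theorem
of \cite{Br3}, which goes through torsion subcategories and a reduction to
perfect fields.

Our proof uses none of these tools. It rests on one computation
(Proposition \ref{prop:covers}), made directly over $k$: that of the
projective cover $P_S \to S$ of each simple object $S$, among the pro-objects
of $\ucC$. A torus is its own cover, and so is $\bG_a$ in characteristic $0$.
For an abelian variety, the kernel of the cover is a limit of sums of these
groups. In characteristic $p$, a count of lengths shows that the cover of
$\bG_a$ is the Witt group $W$, with kernel $pW \cong W$. The kernel is thus
always projective, which gives heredity, and always affine, which gives
enough projectives in $\tucC$. The groups $\Hom(P_S,P_{S'})$ are the
(completed) matrix entries of $R$, which gives the equivalences by Gabriel's
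form of Morita theory.

The second part of \cite[Thm.~3.5]{Br2} is false as literally stated, that
is, for abstract modules. We show in Proposition \ref{prop:abstract} that
$\tucC$ is never equivalent to $\Rtmod$, and that $\ucC$ is equivalent to
$\Rmod$ if and only if $k$ satisfies a finiteness condition of Mordell--Weil
type; this holds for number fields and fails for ${\mathbb C}$. Our Theorem
\ref{thm:main} proves the first part as stated, and the second part for the
same ring $R$, with continuous modules in place of abstract ones. It holds
over every field, and contains the literal statement in every case where
that statement is true.

The use of projective covers in this subject goes back to Serre \cite{Serre}.
It was extended by Oort \cite{Oort}, by Demazure and Gabriel \cite[V.3]{DG},
and by Brion, whose papers \cite{Br3, Br4, Br5} are the closest to ours in
method. In particular, \cite{Br4} describes the projective pro-algebraic
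groups over any field, using \cite[V.3.7]{DG} and \cite{Br1}, and
\cite[Prop.~2.3]{Br5} deduces that commutative quasi-compact group schemes
have enough projectives. The introduction of \cite{Br2} already mentions
that $R$ is dense in the ring that Gabriel attaches to $\ucC$. Our
contribution is to compute the covers and their morphisms directly from the
classical structure theorems, to deduce the whole theorem from them, and to
correct its statement.

Section \ref{sec:pro} contains the formal part of the argument, valid in any
length category. In Section \ref{sec:groups}, we recall the structure
theorems that we need, compute the projective covers and their morphisms,
and prove the main theorem. Subsection \ref{subsec:abstract}, on abstract
modules, is not used in that proof.

\medskip

\noindent
{\bf Notation and conventions.}
The field $k$ has characteristic $p \geq 0$, separable closure $k_s$, perfect
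closure $k_i$ and absolute Galois group $\Gamma$. Group schemes are
commutative and defined over $k$; an \emph{algebraic group} is one of finite
type. We write $M_{\bQ} = M \otimes \bQ$. Modules are left modules unless
stated otherwise. A module $Z$ of finite length over a ring $R$, possibly
without unit, is required to satisfy $RZ = Z$; these modules form the
category $\Rmod$.

\section{Hereditary categories of pro-objects}
\label{sec:pro}

\subsection{Pro-objects \cite[V.2]{DG}, \cite[II, IV]{Gabriel}}

Let $\cA$ be an essentially small abelian category whose objects have finite
length. Its category of pro-objects $\Pro(\cA)$ has the following standard
properties, the first of which only requires $\cA$ to be artinian.

\begin{enumerate}

\item[(P1)] $\Pro(\cA)$ is abelian, with exact products and filtered inverse
limits, and $\cA$ is a Serre subcategory. Every object $X$ is the filtered
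inverse limit of its quotients $X_i \in \cA$. For $Y \in \cA$, the functor
$\Hom(-,Y)$ takes filtered inverse limits to direct limits, and hence
products to direct sums.

\item[(P2)] Products and filtered inverse limits of projectives are
projective.

\item[(P3)] Every object $X$ has a \emph{projective cover}: an epimorphism
$Q \to X$, with $Q$ projective, such that no proper subobject of $Q$ maps
onto $X$. Every projective is a product of projective covers of simple
objects.

\end{enumerate}

For a simple object $S$, we write the projective cover as
\[ 0 \longrightarrow N_S \longrightarrow P_S \longrightarrow S
\longrightarrow 0. \]
Every proper subobject of $P_S$ lies in $N_S$. So for $S'$ simple, we have
\begin{equation}\label{eqn:ext}
\Hom(P_S,S') = \Hom(S,S'), \qquad \Hom(N_S,S') = \Ext^1(S,S').
\end{equation}
By the first equality and exactness, the length of $\Hom(P_S,Y)$ over
$\End(P_S)$ is the multiplicity of $S$ as a composition factor of $Y \in \cA$.

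\subsection{A criterion for heredity}

The next lemma is a form of a well-known criterion; compare
\cite[Lem.~2.2]{Br2} and \cite[Lem.~2.15]{Br3}.

\begin{lemma}\label{lem:hereditary}
If every $N_S$ is projective, then every Serre subcategory $\cB$ of
$\Pro(\cA)$ is hereditary.
\end{lemma}

\begin{proof}
The simple objects have projective dimension at most $1$ in $\Pro(\cA)$, and
hence so do all objects of $\cA$. Let $Q \to X$ be any epimorphism with $Q$
projective. The kernels of the maps $Q \to X_i$ are then projective, and by
(P2) so is their limit, the kernel of $Q \to X$. Thus $\Pro(\cA)$ is
hereditary.

A class in $\Ext^2_{\cB}(X,Y)$ is a Yoneda product $\xi \eta$, where $\xi$ is
the class of an exact sequence $0 \to Y \to E \xrightarrow{q} Z \to 0$ in
$\cB$ and $\eta \in \Ext^1(X,Z)$. Since $\Pro(\cA)$ is hereditary,
$\eta = q_* \eta'$ for some extension $\eta'$ of $X$ by $E$. This extension
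lies in $\cB$, and $\xi \eta = (q^* \xi) \eta' = 0$.
\end{proof}

\subsection{Pseudo-compact modules \cite[IV.3, IV.4]{Gabriel}}

A \emph{pseudo-compact module} over a topological ring is a topological
module which is a filtered inverse limit of discrete topological modules of
finite length. Morphisms are continuous linear maps.

Give each group $\Hom(Q,X) = \varprojlim \Hom(Q,X_i)$ the limit of the
discrete topologies. Let $P := \prod_S P_S$, where $S$ runs over the simple
objects up to isomorphism. Morita's theorem on projective generators then
takes the following form, due to Gabriel \cite[IV.4]{Gabriel}.

\begin{enumerate}
\item[(P4)] $\End(P)^{\op}$ is a topological ring, and $\bfM := \Hom(P,-)$ is
an equivalence from $\Pro(\cA)$ to the category of its pseudo-compact
modules. It identifies $\cA$ with the discrete modules of finite length.
\end{enumerate}

To compute this ring, we use the isomorphism of topological groups
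\begin{equation}\label{eqn:matrix}
\End(P) = \prod_{S,S'} \Hom(P_S,P_{S'}).
\end{equation}
Indeed, $\Hom(P,Y) = \prod_S \Hom(P_S,Y)$ for $Y \in \cA$ by (P1), almost all
factors being zero, and $P$ is the limit of the finite products of finite
length quotients of the $P_{S'}$. On the dense subgroup
$\bigoplus_{S,S'} \Hom(P_S,P_{S'})$, composition is matrix multiplication.

\section{The case of commutative algebraic groups}
\label{sec:groups}

\subsection{Algebraic groups \cite{DG, Oort, Br1}}

Let $\cC$ be the artinian abelian category of algebraic groups, $\cF$ the
Serre subcategory of finite ones, and $\ucC := \cC/\cF$. Dimension is
additive and vanishes exactly on $\cF$, so the objects of $\ucC$ have finite
length. From now on, $\Hom$, $\End$ and $\Ext$ are taken in $\Pro(\ucC)$. We
use the following classical facts; the first three are collected in
\cite[\S 1, \S 2]{Br1}.

\begin{enumerate}

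\item[(G1)] Every algebraic group is isogenous to a smooth connected one, and
is an extension of an abelian variety by an affine group (Chevalley).

\item[(G2)] Up to isogeny, every affine algebraic group is an extension of a
unipotent group $U$ by a torus. If $p = 0$, the extension splits and
$U \cong \bG_a^n$. If $p > 0$, then $U$ is killed by a power of $p$.

\item[(G3)] Tori and abelian varieties are semi-simple in $\ucC$ (Maschke,
Poincar\'e). The simple objects of $\ucC$ are $\bG_a$, the simple tori and
the simple abelian varieties. An algebraic group is affine if and only if
none of its composition factors is an abelian variety.

\item[(G4)] For an abelian variety $A$ with dual $\widehat{A}$, and a torus
$T$ with character group $\bfX(T)$, there are functorial isomorphisms
\begin{align*}
\Ext^1(A,T) &\cong \Hom^{\Gamma}(\bfX(T), \widehat{A}(k_s)_{\bQ}), \\
\Ext^1(A,\bG_a) &\cong H^1(A,\cO_A) \quad \text{if } p = 0.
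\end{align*}
These are the formulas of Weil--Barsotti and Rosenlicht--Serre
\cite[III.17, III.18]{Oort}, tensored with $\bQ$ as in
\cite[Prop.~3.6]{Br1}.

\end{enumerate}

We only need (G4) to name the entries of the ring $R$. In positive
characteristic we use one more known fact (compare \cite[B.1]{CGP}), for
which the truncated exponential gives a quick proof.

\begin{lemma}\label{lem:exp}
If $p > 0$, then an affine algebraic group $G$ which is killed by $p$ in
$\ucC$ is semi-simple in $\ucC$.
\end{lemma}

\begin{proof}
We may take $G$ smooth and connected; it is then killed by $p$ in $\cC$.
Embed $G$ in $\GL_n$. The $k_s$-span of the matrices $g - 1$, where
$g \in G(k_s)$, is stable under $\Gamma$, and hence comes from a $k$-subspace
$\fm$ of the matrix algebra. It is commutative and closed under products,
and $x^p = 0$ for all its elements $x$, because $(g-1)^p = g^p - 1 = 0$. So
the affine space $1 + \fm$ is a commutative algebraic group with Lie algebra
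$\fm$. It contains $G$, since $G(k_s)$ is dense in $G$. For a basis
$x_1,\ldots,x_r$ of $\fm$, the map
\[ \bG_a^r \longrightarrow 1 + \fm, \qquad (t_1,\ldots,t_r) \longmapsto
\prod_{j=1}^r \; \sum_{m=0}^{p-1} \frac{(t_j x_j)^m}{m!} \]
is a homomorphism, as $x_j^p = 0$. Its differential is bijective, so it is an
isogeny. Thus $G$ is a subobject of $\bG_a^r$ in $\ucC$.
\end{proof}

\subsection{Quasi-compact group schemes \cite{Perrin}}

Let $\tcC$ be the category of quasi-compact group schemes. Perrin's
approximation theorem \cite[V.3]{Perrin}, combined with \cite[8.13]{EGA},
identifies $\tcC$ with the full subcategory of those $X \in \Pro(\cC)$ whose
system of algebraic quotients $X_i$ has affine transition maps for large $i$
(see also \cite[Lem.~2.2]{Br5}). The pro-finite group schemes form the
subcategory $\Pro(\cF)$, and $\tucC := \tcC/\Pro(\cF)$. Also, as for any
Serre subcategory of an artinian abelian category, the quotient functor
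induces an equivalence
\begin{equation}\label{eqn:quot}
\Pro(\cC)/\Pro(\cF) \stackrel{\cong}{\longrightarrow} \Pro(\ucC)
\end{equation}
(see \cite[III.4]{Gabriel} and \cite[Prop.~2.12]{Br3}).

For an algebraic group $G$, let $\alpha(G)$ be the number of its composition
factors in $\ucC$ that are abelian varieties. For $X$ in $\Pro(\cC)$ or
$\Pro(\ucC)$, let $\alpha(X) := \sup_i \alpha(X_i)$.

\begin{lemma}\label{lem:qc}
The objects $X \in \Pro(\ucC)$ with $\alpha(X) < \infty$ form a Serre
subcategory, which \eqref{eqn:quot} identifies with $\tucC$.
\end{lemma}

\begin{proof}
By (P1), we may compute $\alpha(X)$ on any filtered system of epimorphisms of
algebraic groups with limit $X$. So $\alpha$ is preserved by
\eqref{eqn:quot}. It is also additive: if $Y \subset X$ has image $Y_i$ in
$X_i$, then $Y = \varprojlim Y_i$ and $X/Y = \varprojlim X_i/Y_i$. Thus the
condition $\alpha < \infty$ defines corresponding Serre subcategories of
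$\Pro(\cC)$ and $\Pro(\ucC)$. The first of these is $\tcC$, because an
epimorphism $X_j \to X_i$ in $\cC$ is affine if and only if its kernel is
affine, that is, $\alpha(X_j) = \alpha(X_i)$.
\end{proof}

\subsection{Projective covers}

Let $I$ and $J$ be sets of representatives for the isogeny classes of simple
tori and of simple abelian varieties. Put $I' := I \cup \{ \bG_a \}$ if
$p = 0$, and $I' := I$ if $p > 0$.

For $p > 0$, let $W_n$ be the $k$-group of Witt vectors of length $n$, an
iterated extension of $n$ copies of $\bG_a = W_1$, and let
$W := \varprojlim W_n \in \Pro(\ucC)$. Raising the coordinates to the $p$th
power is an isogeny of each $W_n$, and hence an automorphism $\Phi$ of $W$.
Multiplication by $p$ is the composite of $\Phi$ and the shift of
coordinates. So we have exact sequences in $\Pro(\ucC)$
\begin{equation}\label{eqn:witt}
0 \longrightarrow W \stackrel{p^n}{\longrightarrow} W \longrightarrow W_n
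\longrightarrow 0.
\end{equation}

\begin{proposition}\label{prop:covers}
\begin{enumerate}
\item[{\rm (i)}] If $S \in I'$, then $P_S = S$.
\item[{\rm (ii)}] If $A \in J$, then the image of $N_A$ in any algebraic
quotient of $P_A$ is a direct sum of members of $I'$.
\item[{\rm (iii)}] If $p > 0$, then $P_{\bG_a} = W$.
\item[{\rm (iv)}] For every simple $S$, the object $N_S$ is projective and
$\alpha(N_S) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be a non-zero algebraic quotient of $P_S$, and $N \subset G$ the
image of $N_S$. Then $G/N = S$, and $N$ contains every proper subobject of
$G$. In particular, $N$ maps to zero in every semi-simple quotient of $G$. By
(G1) and (G3), it follows that $N$ is affine.

(i), (ii) Let $S \in I' \cup J$. We claim that every affine subobject of $G$
is a direct sum of members of $I'$. If $p = 0$, this holds by (G2) and (G3).
If $p > 0$, then $pS = S$, so that $pG \not\subset N$, and $pG = G$. As $G$
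has finite length, $p$ is then invertible on $G$ and on its subquotients. So
its affine subobjects are tori by (G2), and the claim follows. Applying it
to $N$ gives (ii). If $S \in I'$, then $G$ itself is affine, hence
semi-simple, and $N = 0$. This gives (i).

(iii) Here $G$ is affine. By Lemma \ref{lem:exp} we have $N \subset pG$, and
hence $G/pG = \bG_a$. Each $p^m G/p^{m+1} G$ is a quotient of $G/pG$.
Therefore, \emph{an algebraic quotient of $P_{\bG_a}$ which is killed by
$p^n$ has length at most $n$.}

Lift $P_{\bG_a} \to \bG_a$ to $f : P_{\bG_a} \to W$. The induced map
$P_{\bG_a} \to W_n$ is onto, since its cokernel $C$ satisfies $C = pC$ and
$p^n C = 0$. Now $G$ is indecomposable, so it is killed by some $p^n$ by
Fitting's lemma. The image of $P_{\bG_a}$ in $G \times W_n$ is then killed by
$p^n$ and maps onto $W_n$, which has length $n$. So this image is isomorphic
to $W_n$, and $P_{\bG_a} \to G$ factors through $W_n$. Thus the $W_n$ are
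cofinal among the algebraic quotients of $P_{\bG_a}$, and $f$ is an
isomorphism.

(iv) The object $N_S$ is the limit of the affine groups $N$, so
$\alpha(N_S) = 0$. It is zero in case (i). In case (ii), it is projective by
(i) and (P2). In case (iii), it is isomorphic to $W$ by \eqref{eqn:witt}.
\end{proof}

\subsection{Morphisms between projective covers}

We first introduce the entries of the ring of \cite[\S 3.2.5]{Br2}. For
$S \in I' \cup J$, let $D_S := \End(S)^{\op}$. This division ring is $k$ for
$S = \bG_a$, and is finite-dimensional over $\bQ$ otherwise. For $T \in I$
and $A \in J$, let
\[ M_{T,A} := \Hom^{\Gamma}(\bfX(T), \widehat{A}(k_s)_{\bQ}), \qquad
M_{\bG_a,A} := H^1(A,\cO_A)^* \quad (p = 0). \]
The second space is naturally a $k$-$D_A$-bimodule. The first is naturally a
\emph{left} module over the semi-simple $\bQ$-algebra
$B := \End(T) \otimes_{\bQ} \End(A)^{\op}$, whereas a $D_T$-$D_A$-bimodule is
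a \emph{right} $B$-module. We make the change of sides, which is implicit in
\cite{Br2}, by setting $m b := b^* m$. Here $*$ is the tensor product of the
adjoint for a $\Gamma$-invariant scalar product on $\bfX(T)_{\bQ}$, and of a
Rosati involution. Both involutions are positive \cite[\S 21]{Mumford}, and
hence so is $*$: we have $\tr_{B/\bQ}(b b^*) > 0$ for $b \neq 0$.

Fix a decomposition of $M_{T,A}$ as a direct sum of simple $B$-modules. Let
$\widehat{M}_{T,A}$ be the product of these summands, with the product of the
discrete topologies. Let $\widehat{M}_{\bG_a,A} := M_{\bG_a,A}$, with the
discrete topology.

\begin{lemma}\label{lem:abelian}
Let $A \in J$ and $S \in I'$. Then $\End(P_A)^{\op}$ is the discrete ring
$D_A$, and $\Hom(S,P_A) \cong \widehat{M}_{S,A}$ as topological
$D_S$-$D_A$-bimodules.
\end{lemma}

\begin{proof}
Let $G$ run over the non-zero algebraic quotients of $P_A$, and let $N$ be
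the image of $N_A$ in $G$. By Proposition \ref{prop:covers}, $N$ is affine
and semi-simple. So $\Hom(P_A,G) = \Hom(P_A,A) = \End(A)$, which gives the
first assertion. Also, $\Hom(S,G) = \Hom(S,N)$, and composition identifies
this space with the $\End(S)$-linear dual of $\Hom(N,S)$. In the limit,
$\Hom(S,P_A)$ is the dual of
\[ \varinjlim \Hom(N,S) = \Hom(N_A,S) = \Ext^1(A,S), \]
with the topology of pointwise convergence. These identifications commute
with endomorphisms of $S$ and of $P_A$. By (G4), this settles the case
$S = \bG_a$.

For $S = T \in I$, the trace $\End(T) \to \bQ$ identifies this dual with the
right $B$-module $\Hom_{\bQ}(M_{T,A},\bQ) = \prod_Y \Hom_{\bQ}(Y,\bQ)$, where
$Y$ runs over the chosen simple summands. Let $e \in B$ be the primitive
central idempotent which acts as the identity on $Y$. Positivity gives
$e e^* \neq 0$, and hence $e^* = e$. So $Y$ and $\Hom_{\bQ}(Y,\bQ)$ are simple
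right modules over the same simple factor of $B$, and hence are isomorphic.
\end{proof}

Now let $p > 0$, and let $\sigma$ be the Frobenius automorphism of $W(k_i)$.
The Dieudonn\'e ring $\bD$ is generated by $W(k_i)$, $F$ and $V$, with
relations
\[ F w = \sigma(w) F, \quad w V = V \sigma(w), \quad FV = VF = p
\qquad (w \in W(k_i)). \]
Let $\Lambda := (\bD \setminus \bD V)^{-1} \bD$; this left ring of fractions
exists by \cite[V.3.6.3]{DG}. As $V = p F^{-1}$ in $\Lambda$, every element
outside $p \Lambda$ is a unit. Let
$\widehat{\Lambda} := \varprojlim \Lambda/p^n \Lambda$.

\begin{lemma}\label{lem:witt}
The topological rings $\End(W)^{\op}$ and $\widehat{\Lambda}$ are isomorphic.
\end{lemma}

\begin{proof}
Let $E := \End(W)^{\op}$, and apply the exact functor $\Hom(W,-)$ to
\eqref{eqn:witt}. We find that $E$ has no $p$-torsion, and that
$E/p^n E = \Hom(W,W_n)$. So the topology of $E$ is $p$-adic and complete, and
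$E/pE = \End(\bG_a)^{\op}$ is a division ring. In particular, every element
outside $pE$ is a unit.

Let $w \in W(k_i)$. For fixed $n$ and large $m$, the first $n$ coordinates of
$\sigma^m(w)$ lie in $k$, so that $\sigma^m(w)$ acts on $W_n$ by
multiplication. Set $\mu(w) := \Phi^{-m} \circ \sigma^m(w) \circ \Phi^m$.
Since $\Phi$ is a ring endomorphism of $W_n$, this does not depend on $m$.
Letting $n$ vary, we get a ring homomorphism $\mu : W(k_i) \to \End(W)$ with
$\Phi \circ \mu(w) = \mu(\sigma w) \circ \Phi$. The relations of $\bD$ are
therefore satisfied in the opposite ring $E$ by
\[ w \longmapsto \mu(w), \qquad F \longmapsto \Phi^{-1}, \qquad
V \longmapsto p \, \Phi. \]
Any $s \in \bD \setminus \bD V$ is congruent modulo $\bD V$ to a sum
$\sum_j w_j F^j$, where the first coordinates $c_j$ of the $w_j$ are not all
zero. For large $m$, the image of $s$ in $\End(\bG_a)$, followed by $\Phi^m$,
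is the isogeny $x \mapsto \sum_j (c_j x)^{p^{m-j}}$. So $s$ maps to a unit of
$E$, and we obtain a homomorphism $\Lambda \to E$.

The endomorphisms of $\bG_a$ in $\cC$ are the additive polynomials, and the
quotient of $\bG_a$ by any finite subgroup is isomorphic to $\bG_a$
\cite[II.3.4.4, IV.2.1.1]{DG}. Hence every element of $\End(\bG_a)$ has the
form $g^{-1} \circ f$ for additive polynomials $f$ and $g$, and $E/pE$ is
generated as a division ring by $k$ and $\Phi$. The map of division rings
$\Lambda/p\Lambda \to E/pE$ is thus bijective. As $E$ has no $p$-torsion, so
is each map $p^n \Lambda/p^{n+1} \Lambda \to p^n E/p^{n+1} E$. Hence
$\Lambda/p^n \Lambda \cong E/p^n E$ for all $n$.
\end{proof}

\subsection{The main theorem}

The ring of \cite[Thm.~3.5]{Br2} is
\[ R := \begin{pmatrix}
\bigoplus_{A \in J} D_A & 0 \\
\bigoplus_{S \in I', A \in J} M_{S,A} & \bigoplus_{S \in I'} D_S
\end{pmatrix} \times \Lambda, \]
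where the factor $\Lambda$ is omitted if $p = 0$. We write $e_S \in R$ for
the unit of $D_S$, where $S \in I' \cup J$. We give $R$ the topology induced
by the product topology on
\[ \widehat{R} := \begin{pmatrix}
\prod_{A \in J} D_A & 0 \\
\prod_{S \in I', A \in J} \widehat{M}_{S,A} & \prod_{S \in I'} D_S
\end{pmatrix} \times \widehat{\Lambda}, \]
the division rings being discrete. A basis of open two-sided ideals of either
ring is given by the kernels of the projections that retain finitely many
$D_S$ and $D_A$, finitely many summands of the corresponding $M_{S,A}$, and
some $\Lambda/p^n \Lambda$. The quotients are the same for $R$ and
$\widehat{R}$. So these rings have the same discrete modules of finite
length, and the same pseudo-compact modules.

Let $\Rmod_c$ be the category of discrete topological $R$-modules of finite
length. Let $\Rtmod_c$ be the category of pseudo-compact $R$-modules $Z$ such
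that $\sum_{A \in J} \dim_{D_A}(e_A Z)$ is finite. The same finiteness
condition is imposed on abstract modules in the definition of $\Rtmod$ in
\cite[\S 2.5]{Br2}.

\begin{theorem}\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item[{\rm (i)}] Both $\ucC$ and $\tucC$ are hereditary, and $\tucC$ has
enough projectives.
\item[{\rm (ii)}] The functor $\bfM$ yields an equivalence
$\tucC \to \Rtmod_c$, which restricts to an equivalence $\ucC \to \Rmod_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Both categories are Serre subcategories of $\Pro(\ucC)$, by (P1) and
Lemma \ref{lem:qc}. They are hereditary by Proposition \ref{prop:covers} (iv)
and Lemma \ref{lem:hereditary}.

Let $X \in \tucC$, and let $Q = \prod_{\lambda} P_{S_{\lambda}} \to X$ be its
projective cover in $\Pro(\ucC)$. The kernel lies in every maximal subobject
of $Q$, so $\prod_{\lambda} S_{\lambda}$ is a quotient of $X$. Also,
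$\alpha(\prod_{\lambda} N_{S_{\lambda}}) = 0$ by (P1) and Proposition
\ref{prop:covers} (iv). Thus
$\alpha(Q) = \alpha(\prod_{\lambda} S_{\lambda}) \leq \alpha(X)$, and
$Q \in \tucC$.

(ii) The group $\Hom(P_S,P_{S'})$ vanishes unless $S$ is a composition factor
of an algebraic quotient of $P_{S'}$. By Proposition \ref{prop:covers}, the
only factors left in \eqref{eqn:matrix} are
\[ \End(S), \quad \End(P_A), \quad \Hom(S,P_A) \qquad (S \in I', \ A \in J), \]
and $\End(W)$ if $p > 0$. So Lemmas \ref{lem:abelian} and \ref{lem:witt} give
an isomorphism of topological rings $\End(P)^{\op} \cong \widehat{R}$. By
(P4), $\bfM$ identifies $\Pro(\ucC)$ with the pseudo-compact $R$-modules, and
$\ucC$ with $\Rmod_c$. Finally, $e_A \bfM(X) = \Hom(P_A,X)$ is the inverse
limit of its quotients $\Hom(P_A,X_i)$, and
$\sum_A \dim_{D_A} \Hom(P_A,X_i) = \alpha(X_i)$. Hence $\bfM(X) \in \Rtmod_c$
if and only if $\alpha(X) < \infty$, that is, $X \in \tucC$.
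\end{proof}

\subsection{Abstract modules}
\label{subsec:abstract}

It remains to see when the topology can be dropped. About the category
$\Rtmod$ of \cite{Br2}, we only need to know that it is a full subcategory of
the category of abstract $R$-modules, stable under submodules, which contains
all direct sums of copies of the simple module $D_{\bG_m} = \bQ$.

\begin{proposition}\label{prop:abstract}
\begin{enumerate}
\item[{\rm (i)}] If $M_{T,A}$ is finite-dimensional over $\bQ$ for all
$T \in I$ and $A \in J$, then $\Rmod_c = \Rmod$, so that $\ucC$ is equivalent
to $\Rmod$.
\item[{\rm (ii)}] Otherwise, $\ucC$ is not equivalent to $\Rmod$.
\item[{\rm (iii)}] For no field $k$ is $\tucC$ equivalent to $\Rtmod$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The ideal $\bigoplus M_{S,A}$ has square zero. So the simple $R$-modules
are the $D_S$ for $S \in I' \cup J$, and $\Lambda/p\Lambda$ if $p > 0$. A
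module of finite length is therefore killed by some $p^n \Lambda$ and by
almost all $e_S$ and $e_A$, and hence by almost all
$M_{S,A} = e_S M_{S,A} e_A$. By assumption, each remaining $M_{S,A}$ has
finitely many summands. Thus the annihilator of the module is open.

(ii) The cardinals $\dim_{\End(Y)} \Ext^1(X,Y)$, for $X$ and $Y$ simple, are
invariants of an abelian category. In $\ucC$, the infinite ones are exactly
the infinite cardinals among the $\kappa_{T,A} := \dim_{D_T} M_{T,A}$, by
\eqref{eqn:ext}, Proposition \ref{prop:covers} and (G4).

In $\Rmod$, the simple modules are quotients of the projective modules
$R e_S$ ($S \in I'$), $R e_A$ ($A \in J$) and $\Lambda$. The respective
kernels are $0$, $\bigoplus_S M_{S,A}$ and the cyclic module $p \Lambda$. So
infinite invariants come only from the spaces
\[ \Ext^1_R(D_A,D_T) = \Hom_{D_T}(M_{T,A},D_T) \]
with $\kappa_{T,A}$ infinite. Such a space has dimension $2^{\kappa_{T,A}}$,
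since $D_T$ is countable. If $\kappa$ is the least infinite invariant of
$\ucC$, then that of $\Rmod$ is $2^{\kappa} > \kappa$.

(iii) The simple object $Y = D_{\bG_m}$ of $\Rtmod$ has endomorphism ring
$\bQ$, and $\Hom_R(Y, \bigoplus_{n \geq 0} Y)$ has countably infinite
dimension over $\bQ$. On the other hand, let $S, X \in \tucC$, with $S$
simple and $\End(S) = \bQ$. Then $\Hom(S,X) = \varprojlim \Hom(S,X_i)$ is an
inverse limit of finite-dimensional $\bQ$-vector spaces, and hence the full
dual of a vector space. Its dimension is finite or uncountable.
\end{proof}

\begin{remarks}
(i) The assumption of Proposition \ref{prop:abstract} (i) is equivalent to
the condition (MW) of \cite[\S 3.4]{Br2}. It holds for finitely generated
fields, by the theorem of Mordell--Weil and Lang--N\'eron applied over a
splitting field of $T$. It fails for $k = {\mathbb C}$, where
$M_{\bG_m,A} = \widehat{A}({\mathbb C})_{\bQ}$ is uncountable.

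\medskip

\noindent
(ii) The discrepancy with \cite{Br2} can be traced to assumption (e) of its
\S 2.5. In \S 3.1.3 there, the isogeny category of pro-tori is said to be
equivalent to a category of semi-simple modules. Cartier duality only gives
an anti-equivalence. Dualizing it turns direct sums of simple modules into
products, which are pseudo-compact modules.
\end{remarks}

\end{document}
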